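# The sharp Leray–Trudinger inequality and its admissible weights

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the best constant in the Leray–Trudinger inequality with the optimal iterated logarithmic weight. In every dimension $n\ge2$ and on every bounded domain containing the origin it equals $(n-1)(2n\omega_n)^{1/(n-1)}$. This is Moser's constant for $n=2$ and is strictly smaller for $n\ge3$. The inequality holds at the best constant, without symmetry assumptions, and the corresponding functional is compact. We also find a necessary and sufficient condition for an arbitrary monotone radial weight to be admissible in the exponent.

**MSC 2020**: 46E35; 26D15; 35J92

**Key Words**: Leray potential, Moser–Trudinger inequality, best constant, extremal functions

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain containing the origin. Write $n'=n/(n-1)$, and let $\omega_n$ be the volume of the unit ball. Moser's sharp form [12] of Trudinger's inequality [16] states: *with $\alpha_n:=n(n\omega_n)^{1/(n-1)}$,*

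$$\int_\Omega e^{\alpha_n|u|^{n'}}dx\le C_n\operatorname{vol}(\Omega)\quad\text{for all }u\in W_0^{1,n}(\Omega)\text{ with }\|\nabla u\|_{L^n}\le1,\tag{1.1}$$

*and the left side is unbounded if $\alpha_n$ is increased.*

Put $R_\Omega:=\sup_\Omega|x|$, $X(\rho):=(1-\log\rho)^{-1}$ and $X_2:=X\circ X$. By Leray's inequality (see [9], and [4] for $n\ge3$), the Leray difference

$$I_n[u;\Omega]:=\int_\Omega|\nabla u|^ndx-\Big(\frac{n-1}{n}\Big)^n\int_\Omega\frac{|u|^n}{|x|^n}X^n(|x|/R_\Omega)\,dx$$

is nonnegative. We ask how much of (1.1) remains true on the class

$$\mathcal I(\Omega):=\{u\in C_c^\infty(\Omega\setminus\{0\}):\ I_n[u;\Omega]\le1\}.$$

The first answer is due to Psaradakis and Spector [14]: *for every $\varepsilon>0$ there is $A=A(n,\varepsilon)>0$ such that*

$$\int_\Omega e^{A[|u|X^\varepsilon(|x|/R_\Omega)]^{n'}}dx\le C_n\operatorname{vol}(\Omega)\quad\text{for all }u\in\mathcal I(\Omega),\tag{1.2}$$

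*and no $A>0$ works for $\varepsilon=0$.* Mallick and Tintarev [10] replaced $X^\varepsilon$ by $X_2^\beta$ with $\beta\ge2/n$, and excluded $\beta<1/n$. Di Blasio, Pisante and Psaradakis [5] reached the optimal power: *for all sufficiently small $A>0$,*

$$\sup_{u\in\mathcal I(\Omega)}\int_\Omega e^{A[|u|X_2^{1/n}(|x|/R_\Omega)]^{n'}}dx<\infty.\tag{1.3}$$

The sharp form of (1.3) is stated as an open question by Adimurthi, Ghosh and Mallick [3]. Their Proposition 1.2 settles it for radial functions on the two dimensional disc. Our first theorem answers the question in general.

**Theorem 1.1.** SHARP LERAY–TRUDINGER INEQUALITY: *Let $\Omega$ be a bounded domain in $\mathbb R^n$, $n\ge2$, with $0\in\Omega$, and set*

$$A_n:=(n-1)(2n\omega_n)^{1/(n-1)}.$$

*There is a constant $B_n$, depending only on $n$, such that*

$$\int_\Omega e^{A_n[|u|X_2^{1/n}(|x|/R_\Omega)]^{n'}}dx\le B_n\operatorname{vol}(\Omega)\quad\text{for all }u\in\mathcal I(\Omega).\tag{1.4}$$

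*For every such $\Omega$, (1.3) is false when $A>A_n$.*

*Moreover, the integrands in (1.4) are uniformly integrable. Every maximizing sequence has a subsequence converging weakly in $W^{1,n}_{\rm loc}(\mathbb R^n\setminus\{0\})$ to a function at which the integral equals its supremum over $\mathcal I(\Omega)$.*

Thus $A_2=4\pi=\alpha_2$, whereas $A_n/\alpha_n=2^{1/(n-1)}(n-1)/n<1$ for $n\ge3$.

Theorem 1.1 concerns one particular weight, and one would like to know exactly which weights are allowed. Set $k:=(n-1)/n$ and define $Y:(0,\infty)\to(0,\infty)$ by

$$\int_{Y(s)}^\infty\frac{dz}{H(z)}=s,\qquad H(z):=(n-1)\big[(k^{n-1}+z)^{n'}-k^n-z\big].\tag{1.5}$$

For $n=2$ this gives $Y(s)=1/s$. In general $sY(s)\to2k^{n-1}$ as $s\to\infty$.

**Theorem 1.2.** ADMISSIBLE WEIGHTS: *For every $\Omega$ as above there is a number $\kappa_\Omega$, with*

$$0\le\kappa_\Omega\le\log\log\frac{eR_\Omega}{\operatorname{dist}(0,\partial\Omega)},$$

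*having the following property. A nondecreasing function $W:(0,1)\to[0,\infty)$ satisfies*

$$\sup_{u\in\mathcal I(\Omega)}\int_\Omega e^{W(|x|/R_\Omega)|u|^{n'}}dx<\infty\tag{1.6}$$

*if and only if $W\le\alpha_n$ on $(0,1)$ and, for some $C_0\in\mathbb R$ and all large $t$,*

$$W(e^{1-t})\le\alpha_n\,Y(\log t-\kappa_\Omega)^{1/(n-1)}\Big(1-\frac{\log\log t-C_0}{nt}\Big).\tag{1.7}$$

For a ball centered at the origin we have $\kappa_\Omega=0$. On the unit disc, (1.7) therefore reads

$$W(|x|)\le\frac{4\pi}{\log t}\Big(1-\frac{\log\log t-C_0}{2t}\Big),\qquad t=\log\frac e{|x|}.$$

Theorem 1.2 also gives the best constants for the weights $X^\varepsilon$ of [14] and $X_2^\beta$, $\beta>1/n$. In both cases the supremum is finite precisely when $A\le\alpha_n$. So for $n\ge3$ the best constant jumps from $\alpha_n$ down to $A_n$ at $\beta=1/n$.

Our proofs start from the ground state transform of [14] and, as in [5], separate a radial part from a remainder. We take as radial part the $L^n$ mean over spheres, which loses nothing in the constant. It is estimated by the Picone–Riccati identity of half-linear oscillation theory (see [6]). The remainder is estimated on each annulus by the deficit in the radial bound, and the annuli are summed by a level set argument modelled on the Adams–Garsia lemma [1]. Away from the origin we truncate at a suitable height, in the spirit of Lam and Lu [8].

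For Moser's inequality with less singular potentials, where no weight is needed, see [2], [15] and [13]. Proposition 3.1 below is a localized statement of that kind. Versions of (1.3) for logarithmically weighted energies are in [3] and [7].

## 2. The Leray difference and its radial part

By scaling we assume from now on that $R_\Omega=1$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$, and $a\asymp b$ means $cb\le a\le Cb$. We write

$$S:=\mathbb S^{n-1},\qquad\sigma:=n\omega_n,\qquad\gamma:=2k^{n-1}.$$

Then $A_n=\alpha_n\gamma^{1/(n-1)}$ and $\gamma\le1$, with equality only for $n=2$.

Let $\mathcal A$ be the set of nonnegative Lipschitz functions with compact support in $\Omega\setminus\{0\}$, extended by zero, and let $\mathcal A_1:=\{u\in\mathcal A:I_n[u;\Omega]\le1\}$. The suprema in Section 1 are unchanged if $\mathcal I(\Omega)$ is replaced by $\mathcal A_1$. In one direction take $|u|$. In the other, mollify $(1-\varepsilon)u$ and use Fatou's lemma.

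We use the coordinates $x=e^{1-t}\theta$ with $t>1$, $\theta\in S$, and put $D:=(\partial_t,\nabla_\theta)$ and $d\mu:=dt\,d\theta$. Then

$$dx=e^{n-nt}d\mu,\qquad X_2=\frac1{1+\log t},\qquad I_n[u;\Omega]=\int\big(|Du|^n-(ku/t)^n\big)d\mu.$$

For vectors or scalars $a,b$, Taylor's formula gives

$$\Phi(a,b):=|a|^n-|b|^n-n|b|^{n-2}b\cdot(a-b)\asymp|a-b|^n+|b|^{n-2}|a-b|^2.\tag{2.1}$$

**Definition 2.1.** For $u\in\mathcal A$ let $v:=t^{-k}u$ and

$$\mathcal R[u]:=\Phi\big(Du,(ku/t,0)\big)=|Du|^n-(ku/t)^n-k^{n-1}\partial_t(v^n).\tag{2.2}$$

We also associate with $u$ the functions

$$E(r):=\int_{\{t<r\}}\mathcal R[u]\,d\mu,\qquad f(s):=\|v(e^s,\cdot)\|_{L^n(S)},\qquad F:=\Phi(f'+kf,kf),$$

and the radial functions $\bar v:=\sigma^{-1/n}f(\log t)$ and $\bar u:=t^k\bar v$.

The function $f$ is Lipschitz with compact support in $(0,\infty)$. By (2.2), $E(\infty)=I_n[u;\Omega]$, and by (2.1),

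$$\mathcal R[u]\asymp t^{n-1}|Dv|^n+t\,v^{n-2}|Dv|^2.\tag{2.3}$$

The two lower bounds in (2.3) are those behind [14, Proposition 2.6] and [5, Proposition 2.2].

**Lemma 2.2.** *For almost every $t>1$,*

$$\int_S\mathcal R[u]\,d\theta-\int_S|\nabla_\theta u|^nd\theta\ \ge\ \int_S\mathcal R[\bar u]\,d\theta=\frac{F(\log t)}t.$$

**Proof.** We have $|Du|^n\ge|u_t|^n+|\nabla_\theta u|^n$, and $\|\bar u_t\|_{L^n(S)}\le\|u_t\|_{L^n(S)}$ by the triangle inequality. The last two terms of (2.2) have the same integrals over $S$ for $u$ and for $\bar u$. The equality follows from $\bar u_t=(\sigma t)^{-1/n}(f'+kf)$. ∎

**Lemma 2.3.** *The function $Y$ is a decreasing bijection of $(0,\infty)$ with $Y'=-H(Y)$. Setting $p:=(k^{n-1}+Y)^{1/(n-1)}$, we have*

$$sY(s)\ge\gamma,\qquad\lim_{s\to\infty}sY(s)=\gamma,\qquad\frac n2(p-k)\le-\frac{Y'}Y,\tag{2.4}$$

*and $Y\asymp p-k\asymp-Y'/Y\asymp1/s$ for $s\ge1$.*

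**Proof.** The derivative $H'(z)=n[(k^{n-1}+z)^{1/(n-1)}-k]$ is increasing and concave. Also $H(0)=H'(0)=0$ and $H''(0)=2/\gamma$. Hence

$$\tfrac12zH'(z)\le H(z)\le z^2/\gamma.$$

Moreover $H(z)\sim z^2/\gamma$ as $z\to0$, and $H(z)\sim(n-1)z^{n'}$ as $z\to\infty$. All the assertions follow from these facts, (1.5) and $H'(Y)=n(p-k)$. ∎

For $\kappa\in\mathbb R$ and $s>\max\{\kappa,0\}$ write

$$Y_\kappa(s):=Y(s-\kappa),\qquad p_\kappa(s):=p(s-\kappa),\qquad G_\kappa:=\Phi(f'+kf,p_\kappa f)\ge0.$$

Since $nk=n-1$, we obtain the Picone identity

$$\begin{aligned}F-G_\kappa&=nY_\kappa f^{n-1}(f'+kf)-(n-1)(p_\kappa^n-k^n)f^n\\&=Y_\kappa(f^n)'-H(Y_\kappa)f^n=(Y_\kappa f^n)'.\end{aligned}\tag{2.5}$$

From here on $s=\log r$ and $s_i=\log r_i$. Lemma 2.2 and (2.5) give, for $\max\{\kappa,0\}<s_1<s_2$,

$$E(r_2)-E(r_1)\ge(Y_\kappa f^n)(s_2)-(Y_\kappa f^n)(s_1).\tag{2.6}$$

Equality holds if $u$ is radial on $\{r_1<t<r_2\}$ and $f'=(p_\kappa-k)f$ there. As $f$ vanishes near $0$, the case $\kappa=0$ yields

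$$Y(s)f(s)^n\le E(r)\quad\text{for all }r>1.\tag{2.7}$$

Next we adapt (2.7) to the domain. Let $t_\Omega:=\log(e/\operatorname{dist}(0,\partial\Omega))$, so that $\{t>t_\Omega\}\subset\Omega$. For $r>t_\Omega$ consider the capacity

$$\Lambda(r):=\inf\{E(r):\ u\in\mathcal A,\ v\equiv\sigma^{-1/n}\text{ on }\{t=r\}\}.$$

By (2.7) there is a unique $\kappa(r)\in[0,\log r)$ with $\Lambda(r)=Y_{\kappa(r)}(s)$.

The function $\kappa(r)$ is nonincreasing. Indeed, let $r_1<r_2$ and take an almost minimizer for $\Lambda(r_1)$. Continue it radially to $r_1\le t\le r_2$ by solving $f'=(p_{\kappa(r_1)}-k)f$, and cut it off afterwards. The equality case of (2.6) and homogeneity give $\Lambda(r_2)\le Y_{\kappa(r_1)}(s_2)$, that is, $\kappa(r_2)\le\kappa(r_1)$.

**Definition 2.4.** We set $\kappa_\Omega:=\lim_{r\to\infty}\kappa(r)$.

Since $\kappa_\Omega\le\kappa(r)<\log r$ for all $r>t_\Omega$, we have $0\le\kappa_\Omega\le\log t_\Omega$, as stated in Theorem 1.2.

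**Proposition 2.5.** *There is $L_n>0$ such that for all $r\ge4t_\Omega$ and $u\in\mathcal A$,*

$$Y_{\kappa_\Omega}(s)f(s)^n\le(1+L_n/r)E(r),\tag{2.8}$$

$$\Lambda(r)\le(1+L_n/r)Y_{\kappa_\Omega}(s).\tag{2.9}$$

**Proof.** Choose $[j,j+1]\subset[r/2,r]$ with $E(j+1)-E(j)\le4E(r)/r$. Let $\chi:=\min\{1,(t-j)_+\}$ and $\tilde u:=(1-\chi)u+\chi\bar u$. Since $j>t_\Omega$, we have $\tilde u\in\mathcal A$.

Put $w:=|v-\bar v|$ and $V:=\max\{v,\bar v\}$. The function $\tilde v=t^{-k}\tilde u$ satisfies $\tilde v\le V$ and $|D\tilde v|\le|Dv|+|D\bar v|+w$. Furthermore,

$$V^{n-2}w^2\le|v^{n/2}-\bar v^{n/2}|^2,\qquad V^{n-2}|Dv|^2\le C\big(v^{n-2}|Dv|^2+|Dv|^n+w^n\big).$$

The second inequality follows from $V\le v+w$ and Young's inequality, and it also holds with $\bar v$ in place of $v$. So (2.3) gives

$$\mathcal R[\tilde u]\le C\big(\mathcal R[u]+\mathcal R[\bar u]+t^{n-1}w^n+t|v^{n/2}-\bar v^{n/2}|^2\big).$$

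If $g\ge0$ has mean value $g_S$ on $S$, the triangle and Poincaré inequalities give

$$\big\|g-\sigma^{-1/q}\|g\|_q\big\|_q\le2\|g-g_S\|_q\le C\|\nabla_\theta g\|_q.$$

We use this with $(g,q)=(v,n)$ and $(v^{n/2},2)$. Together with (2.3) and Lemma 2.2, it shows that $\int_S\mathcal R[\tilde u]\,d\theta\le C\int_S\mathcal R[u]\,d\theta$.

Apply this bound for $j<t<j+1$, and Lemma 2.2 for $t>j+1$. As $\tilde v=\sigma^{-1/n}f(s)$ on $\{t=r\}$, we get

$$\Lambda(r)f(s)^n\le\int_{\{t<r\}}\mathcal R[\tilde u]\,d\mu\le(1+L_n/r)E(r).\tag{2.10}$$

This implies (2.8), because $\kappa_\Omega\le\kappa(r)$.

Now define $\kappa'<s$ by $Y_{\kappa'}(s)=\Lambda(r)/(1+L_n/r)$. By (2.10) and (2.6), $E(r_2)\ge(Y_{\kappa'}f^n)(s_2)$ for all $u\in\mathcal A$ and $r_2>r$. Hence $\kappa(r_2)\ge\kappa'$. Letting $r_2\to\infty$ gives $\kappa_\Omega\ge\kappa'$, which is (2.9). ∎

## 3. Estimates away from the origin

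We shall twice use the convexity inequality

$$(a+b)^{n'}\le\Big(\frac{a^n}\lambda\Big)^{1/(n-1)}+\Big(\frac{b^n}{1-\lambda}\Big)^{1/(n-1)},\qquad a,b\ge0,\ \ 0<\lambda<1.\tag{3.1}$$

**Proposition 3.1.** *Let $T>1$. For every $u\in\mathcal A_1$ there is a nonnegative $\phi\in W_0^{1,n}(\Omega)$ such that $\|\nabla\phi\|_{L^n}\le1$ and $u^{n'}\le\phi^{n'}+C(n,T)$ on $\{t<T\}$. In particular, by (1.1),*

$$\int_{\Omega\cap\{t<T\}}e^{\alpha_nu^{n'}}dx\le C(n,T)\operatorname{vol}(\Omega).\tag{3.2}$$

**Proof.** In this proof constants may depend on $T$. Norms are taken on $Q:=(1,T+1)\times S$ with respect to $\mu$. We may assume $u\not\equiv0$ on $Q$.

Let $u^*$ be the decreasing rearrangement of $u|_Q$. It is continuous, since $u$ is continuous and $Q$ is connected. For a small $\delta>0$ to be fixed below, let $m\in(0,\delta]$ maximize $z^{1/2}u^*(z)^n$ over $[0,\delta]$. Put

$$M:=u^*(m),\qquad g:=\min\{u,M\},\qquad h:=(u-M)_+,\qquad N:=\|g\|_{W^{1,n}}^n>0.$$

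Within $Q$ we have $\mu(u>M)\le m\le\mu(u\ge M)$. Thus $m^{1/2}M^n\le\|g\|_{2n}^n\le CN$, and the choice of $m$ gives

$$J:=\int_{Q\cap\{u>M\}}u^nd\mu\le\int_0^m\Big(\frac mz\Big)^{1/2}M^ndz=2mM^n\le C\delta^{1/2}N.\tag{3.3}$$

We claim that

$$M^n\le C_\delta N.\tag{3.4}$$

If $4^nm>\delta$, this follows from $m^{1/2}M^n\le CN$. Otherwise maximality gives $u^*(4^nm)\le M/2$. Then $\psi:=(g-M/2)_+$ vanishes outside a set of measure at most $4^nm$, and equals $M/2$ on a set of measure at least $m$. The Sobolev and Hölder inequalities give

$$\tfrac12Mm^k\le\|\psi\|_{n'}\le C\|\psi\|_{W^{1,1}}\le C(4^nm)^kN^{1/n},$$

which proves (3.4).

Let $E_-:=\int_{Q\cap\{u\le M\}}\mathcal R[u]\,d\mu\le1$. We have $\mathcal R[g]=\mathcal R[u]$ almost everywhere on $\{u\le M\}$, and $\mathcal R[g]\le CM^n$ on $\{u>M\}$. Since $t^{-k}g$ vanishes at $t=1$, (2.3) and Poincaré's inequality give $N\le C(E_-+J)$. By (3.3), for small $\delta$,

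$$N\le C_1E_-,\qquad\text{with }C_1\text{ independent of }\delta.\tag{3.5}$$

Next let $\eta:=1-(t-T)_+^n$ for $t\le T+1$, and $\eta:=0$ for $t>T+1$. Since $|\eta'|^n=n^n(1-\eta)^{n-1}$ on $Q$, convexity gives

$$|D(\eta h)|^n\le\eta|Dh|^n+n^nh^n\quad\text{on }Q.$$

The definition of $\mathcal R$ also reads $\mathcal R[u]=|Du|^n-(k/t)^{n-1}\partial_t(u^n)+(n-1)(ku/t)^n$. Hence

$$|Dh|^n\le\mathcal R[u]\,\mathbf 1_{\{u>M\}}+(k/t)^{n-1}\partial_t(u^n-M^n)_+.$$

Multiply by $\eta$ and integrate the last term by parts; there are no boundary terms. With (3.3) and (3.5) we obtain

$$\int|D(\eta h)|^nd\mu\le1-E_-+CJ\le1-\frac N{2C_1}=:\lambda,$$

once $\delta=\delta(n,T)$ is fixed small enough. By (3.5), $\lambda\in[1/2,1)$.

Set $\phi:=\lambda^{-1/n}\eta h$. On $\{t<T\}$ we have $u\le\eta h+M$, so (3.1) and (3.4) give

$$u^{n'}\le\phi^{n'}+(2C_1M^n/N)^{1/(n-1)}\le\phi^{n'}+C.\qquad∎$$

## 4. Estimates near the origin

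We treat two cases at once:

$$\text{(A)}\quad\kappa=0,\ L=0;\qquad\qquad\text{(B)}\quad\kappa=\kappa_\Omega,\ L=L_n.$$

Below, $T_0\ge\max\{e^{\kappa+1},2L\}$ is a sufficiently large number. In case (A) it depends only on $n$. In case (B) it also depends on $\Omega$, and $T_0\ge4t_\Omega$.

For $u\in\mathcal A_1$ define

$$P_\kappa:=\alpha_nY_\kappa(\log t)^{1/(n-1)}u^{n'},\qquad d(s):=1-Y_\kappa(s)f(s)^n+Le^{-s}.$$

By (2.7) or (2.8), for $r\ge T_0$,

$$\int_{\{t>r\}}\mathcal R[u]\,d\mu\le1-E(r)\le d(s)\le\tfrac32.\tag{4.1}$$

Also $d(s)>0$. Otherwise (4.1) and (2.3) would force $v=0$ for $t\ge r$, and then $d(s)\ge1$.

**Lemma 4.1.** *For $u\in\mathcal A_1$ and $r\ge T_0$,*

$$\int_{\{r<t<r+1\}}e^{P_\kappa}dx\le Ce^{-rd(s)/2}.$$

**Proof.** Write $d=d(s)$ and $Q_r=(r,r+1)\times S$. Let $a$ be the mean of $v(r,\cdot)$ over $S$, so that $\sigma a^n\le f(s)^n$, and let $w:=r^k|v-a|$. By (2.3), (4.1) and Poincaré's inequality, $\|w\|_{W^{1,n}(Q_r)}^n\le Cd$. All the cylinders $Q_r$ are isometric, so Trudinger's inequality for $W^{1,n}(Q_r)$ gives $c_0=c_0(n)>0$ with

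$$\int_{Q_r}\exp\big(c_0(w^n/d)^{1/(n-1)}\big)d\mu\le C.\tag{4.2}$$

We have $u^{n'}=tv^{n'}$ and $v\le a+r^{-k}w$. Apply (3.1) with $\lambda=1-d/2\ge1/4$. Since $Y_\kappa$ decreases and $\alpha_n=n\sigma^{1/(n-1)}$, on $Q_r$ we get

$$P_\kappa\le nt\Big(\frac{1-d+L/r}{1-d/2}\Big)^{1/(n-1)}+2\alpha_n\Big(\frac{2Y_\kappa(s)w^n}d\Big)^{1/(n-1)}.$$

The first fraction is at most $1-d/2+4L/r$. By concavity, the first term is therefore at most $nt-rd/2+16L$. For $T_0$ large, the second term is at most $c_0(w^n/d)^{1/(n-1)}$. The lemma follows from (4.2) and $dx=e^{n-nt}d\mu$. ∎

The next estimate rests on the fact that $d$ cannot be very small at two distant points.

**Proposition 4.2.** *For $u\in\mathcal A_1$,*

$$\int_{\{t>T_0+1\}}\frac{e^{P_\kappa}}{\log t}\,dx\le C.\tag{4.3}$$

**Proof.** Let $T_0\le r_1<r_2$ and $\Delta:=d(s_1)+d(s_2)+L/r_1$. By Lemma 2.2 and (4.1),

$$\int_{s_1}^{s_2}F\,ds\le d(s_1).$$

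By (2.5), $d'=G_\kappa-F-Le^{-s}$, and so

$$\int_{s_1}^{s_2}G_\kappa\,ds\le d(s_2)+L/r_1.$$

Since $d'\le G_\kappa$, it follows that $d\le\Delta$ on $[s_1,s_2]$. Hence $Y_\kappa f^n\ge1-\Delta$ there. On the other hand, (2.1) and Lemma 2.3 give

$$F+G_\kappa\ge cf^{n-2}\big[f'^2+(f'-(p_\kappa-k)f)^2\big]\ge c(p_\kappa-k)^2f^n\ge\frac cs\,Y_\kappa f^n.$$

Integrating over $[s_1,s_2]$, we find

$$\log(s_2/s_1)\le C\Delta\quad\text{whenever }\Delta\le\tfrac12.\tag{4.4}$$

For an integer $\ell\ge1$ let $Z_\ell:=\{r\ge T_0:\ r\,d(\log r)\le\ell\}$. Suppose that $r_1<r_2$ belong to $Z_\ell$ and $r_1\ge(4+2L)\ell^2$. Then $\Delta\le(2+L)\ell/r_1\le1/2$, and (4.4) gives

$$s_2-s_1\le C\ell s_1/r_1\le C,$$

where we used $\ell\le\sqrt{r_1}$. Therefore $r_2-r_1\le C\ell s_1$, and $\int_{r_1}^{r_2}dr/\log r\le C\ell$. Adding the part of $Z_\ell$ below $(4+2L)\ell^2$, we get $\int_{Z_\ell}dr/\log r\le C\ell^2$. Consequently

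$$\int_{T_0}^\infty e^{-r\,d(\log r)/2}\frac{dr}{\log r}\le C\sum_{\ell\ge1}\ell^2e^{-(\ell-1)/2}\le C.$$

Integrating Lemma 4.1 against $dr/\log r$ now gives (4.3). ∎

To obtain the factor $\operatorname{vol}(\Omega)$ in (1.4), we need more information when the volume is small. Define $\tau\ge1$ by $\operatorname{vol}(\Omega)=\omega_ne^{n(1-\tau)}$.

**Proposition 4.3.** *There is $K=K(n)\ge2$ such that, if $\tau\ge5$ and $u\in\mathcal A_1$,*

$$\int_{\{t>K\tau\}}e^{P_0}dx\le C\operatorname{vol}(\Omega),\qquad\int_{\{t<2K\tau\}}\big(|Du|^n+(u/t)^n\big)d\mu\le C.\tag{4.5}$$

**Proof.** We work in case (A). Put $b:=1-\int_0^\infty F\,ds$. By Lemma 2.2 and (2.5),

$$\int|\nabla_\theta u|^nd\mu\le b\le1,\qquad d(s)=b+\int_0^sG_0+\int_s^\infty F.\tag{4.6}$$

Consider the values $t\in(1,\tau-1)$ for which $\{\theta:u(t,\theta)>0\}$ has measure greater than $\sigma/2$. By the definition of $\tau$, they form a set of length at most $2e^{-n}/n<1/2$. For the other values, Poincaré's inequality gives $\int_Su^n\,d\theta\le C\int_S|\nabla_\theta u|^nd\theta$. Hence every unit interval in $[1,\tau-1]$ contains a point $t$ with

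$$t^{n-1}f(\log t)^n\le Cb.\tag{4.7}$$

Take such a point $t_0\in[\tau-2,\tau-1]$, and let $s_0:=\log t_0\ge1$ and $z:=f^{n/2}$. By Lemma 2.3 and (2.1), for $s\ge1$,

$$(Yz)'\le Y\Big(z'-\frac n2(p-k)z\Big)\le\frac Cs\,G_0^{1/2}.$$

Integrate from $s_0$ to $s$, and use the Cauchy–Schwarz inequality, (4.6) and (4.7). This gives

$$(Yz)(s)\le\frac{Cb^{1/2}}{s_0}+C\Big(\frac{d(s)}{s_0}\Big)^{1/2}\le C\Big(\frac{d(s)}{s_0}\Big)^{1/2}.$$

Therefore $1-d=(Yz)^2/Y\le Cs\,d/s_0$, and so $d(s)\ge cs_0/s$ for $s\ge s_0$.

For $r\ge\tau$ we have $\log r/\log\tau\le1+\log(r/\tau)\le2\sqrt{r/\tau}$. Thus $r\,d(s)\ge c\sqrt{r\tau}$. If $K=K(n)$ is large enough, Lemma 4.1 yields

$$\int_{\{t>K\tau\}}e^{P_0}dx\le C\int_{K\tau-1}^\infty e^{-c\sqrt{r\tau}}dr\le Ce^{-n\tau}.$$

This is the first estimate in (4.5).

For the second, $\int|f'|^nds\le C\int F\,ds\le C$ implies $|f(s)-f(s')|\le C|s-s'|^k$. With (4.7), this gives $f(\log t)\le Ct^{-k}$ for $t\le\tau$, and $f(\log t)\le C$ for $\tau\le t\le2K\tau$. Hence

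$$\int_{\{t<2K\tau\}}(u/t)^nd\mu=\int_1^{2K\tau}f(\log t)^n\frac{dt}t\le C.$$

Finally, $|Du|^n\le C(\mathcal R[u]+(u/t)^n)$ by (2.1). ∎

## 5. Proof of Theorems 1.1 and 1.2

**Proof of Theorem 1.2.** Let $\kappa=\kappa_\Omega$.

*Sufficiency.* By (1.7), for large $t$ we have $Wu^{n'}\le(1-\varepsilon(t))P_\kappa$, where

$$\varepsilon(t):=\frac{\log\log t-C_0}{nt}\in(0,1).$$

Where $P_\kappa\ge nt-\sqrt t$, we have $\varepsilon(t)P_\kappa\ge\log\log t-C'$, with $C'$ independent of $u$. So for all $t$ beyond some $T=T(n,\Omega,W)\ge T_0+1$,

$$e^{Wu^{n'}}\le e^{C'}\frac{e^{P_\kappa}}{\log t}+e^{nt-\sqrt t}.$$

The integral of the first term is bounded by Proposition 4.2 in case (B). The second term is integrable with respect to $dx$. On $\{t<T\}$ we use $W\le\alpha_n$ and (3.2).

*Necessity.* Suppose that the supremum $\Sigma$ in (1.6) is finite. If $W(\rho)>\alpha_n$ for some $\rho<1$, consider functions supported in a ball contained in $\Omega\cap\{|x|>\rho\}$. Since $I_n[u;\Omega]\le\|\nabla u\|^n_{L^n}$, the sharpness of (1.1) gives a contradiction. Hence $W\le\alpha_n$.

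Now let $T$ be large and $r:=T-\log T$. Take a competitor for $\Lambda(r)$ with $E(r)\le(1+1/r)\Lambda(r)$, and modify it on $\{t>r\}$ as follows. For $r\le t\le T$ set $v=\sigma^{-1/n}$, which costs no energy by (2.3). For $t>T$ continue radially with $f(s)=(1-(s-\log T)/N)_+$, which costs at most $C/N$ when $N\ge1$.

By Lemma 2.3, $Y_\kappa(\log r)\le(1+C/T)Y_\kappa(\log T)$ for large $T$. Using (2.9) and taking $N$ large, we obtain $u\in\mathcal A$ with

$$0<I_n[u;\Omega]\le(1+C/T)Y_\kappa(\log T).$$

Put $\hat u:=u/I_n[u;\Omega]^{1/n}\in\mathcal A_1$. Since $W$ is nondecreasing, for $r<t<T$ we have

$$W(e^{1-t})\hat u^{n'}\ge nt\,\xi,\qquad\xi:=\frac{W(e^{1-T})}{\alpha_nY_\kappa(\log T)^{1/(n-1)}(1+C/T)}.$$

Thus $\int_r^Te^{nt(\xi-1)}dt\le\Sigma$. When $\log T>\Sigma$ this forces $\xi<1$, and then $e^{nT(\xi-1)}\log T\le\Sigma$. That is,

$$\xi\le1-\frac{\log\log T-\log\Sigma}{nT},$$

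which implies (1.7). ∎

**Proof of Theorem 1.1.** *Sharpness.* If (1.3) holds for some $A>0$, then $W=AX_2^{1/(n-1)}$ satisfies (1.7). Since $sY(s-\kappa_\Omega)\to\gamma$, this forces $A\le\alpha_n\gamma^{1/(n-1)}=A_n$.

*The inequality.* For $u\in\mathcal A_1$ the exponent in (1.4) is

$$\Pi:=\alpha_n\Big(\frac\gamma{1+\log t}\Big)^{1/(n-1)}u^{n'}\le\alpha_nu^{n'}.$$

By (2.4), $\Pi\le(1-c/\log t)P_0$ for $t\ge e$, with $c=1/(2n-2)$. Let $0<\varepsilon\le1$. Distinguishing whether or not $e^{-cP_0/\log t}\le\varepsilon/\log t$, we get

$$e^\Pi\le\varepsilon\,\frac{e^{P_0}}{\log t}+\Big(\frac{\log t}\varepsilon\Big)^{(\log t)/c}\quad\text{for }t\ge e.\tag{5.1}$$

The last term is integrable with respect to $dx$. Taking $\varepsilon=1$ and using Proposition 4.2 in case (A) together with (3.2), we find $\int_\Omega e^\Pi dx\le C$. This proves (1.4) when $\tau\le5$.

Let $\tau>5$, take $K$ from Proposition 4.3, and set $\eta:=\min\{1,(2-t/(K\tau))_+\}$. Since $|\eta'|\le2/t$, (4.5) gives $\|\nabla(\eta u)\|_{L^n}^n\le C_2$, with $C_2=C_2(n)$. Fix $T=T(n)>1$ with $\gamma C_2\le1+\log T$. Applying (1.1) to $C_2^{-1/n}\eta u$, we obtain

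$$\int_{\Omega\cap\{T<t<K\tau\}}e^\Pi dx\le C\operatorname{vol}(\Omega).$$

The region $\{t<T\}$ is covered by (3.2), and the region $\{t>K\tau\}$ by (4.5). This proves (1.4).

*Compactness.* Since $\varepsilon$ in (5.1) is arbitrary, Proposition 4.2 gives

$$\lim_{T\to\infty}\ \sup_{u\in\mathcal A_1}\int_{\{t>T\}}e^\Pi dx=0.$$

On $\Omega\cap\{1+\delta<t<T\}$, with $\delta>0$, the coefficient of $u^{n'}$ in $\Pi$ is bounded by a constant smaller than $\alpha_n$. By (3.2), the functions $e^\Pi$ are bounded there in $L^q$ for some $q>1$. If $n\ge3$, then $\gamma<1$ and this also holds for $\delta=0$.

If $n=2$, we use the inequality of Mancini and Sandeep [11] on the unit disc $B_1$:

$$\int_{B_1}\frac{e^{4\pi\phi^2}-1}{(1-|x|^2)^2}\,dx\le C\quad\text{for all }\phi\in W_0^{1,2}(B_1)\text{ with }\|\nabla\phi\|_{L^2}\le1.$$

Applied to the function $\phi$ of Proposition 3.1 with $T=2$, it gives $\int_{\Omega\cap\{t<1+\delta\}}e^\Pi dx\le C\delta$ for $0<\delta<1$. So in every dimension the integrands in (1.4) are uniformly integrable on $\Omega$.

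Finally, by (2.3) applied to $|u|$ and Poincaré's inequality, $\mathcal I(\Omega)$ is bounded in $W^{1,n}(\{|x|>\rho\})$ for each $\rho>0$. A maximizing sequence therefore has a subsequence converging weakly in $W^{1,n}_{\rm loc}(\mathbb R^n\setminus\{0\})$ and almost everywhere. By Vitali's theorem, the integral at the limit equals the supremum. ∎

## References

[1] D. R. Adams, A sharp inequality of J. Moser for higher order derivatives, Ann. of Math. 128 (1988) 385–398.

[2] Adimurthi, O. Druet, Blow-up analysis in dimension 2 and a sharp form of Trudinger–Moser inequality, Comm. Partial Differential Equations 29 (2004) 295–322.

[3] Adimurthi, S. Ghosh, A. Mallick, Leray–Trudinger type exponential integrability in log-weighted Sobolev spaces, arXiv:2604.06853.

[4] G. Barbatis, S. Filippas, A. Tertikas, A unified approach to improved $L^p$ Hardy inequalities with best constants, Trans. Amer. Math. Soc. 356 (2004) 2169–2196.

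[5] G. Di Blasio, G. Pisante, G. Psaradakis, The optimal Leray–Trudinger inequality, arXiv:2208.05430.

[6] O. Došlý, P. Řehák, Half-Linear Differential Equations, North-Holland Mathematics Studies 202, Elsevier, 2005.

[7] S. Ghosh, On improved Hardy-type inequalities in log-weighted Sobolev spaces, arXiv:2610.03668.

[8] N. Lam, G. Lu, A new approach to sharp Moser–Trudinger and Adams type inequalities: a rearrangement-free argument, J. Differential Equations 255 (2013) 298–325.

[9] J. Leray, Étude de diverses équations intégrales non linéaires et de quelques problèmes que pose l'hydrodynamique, J. Math. Pures Appl. 12 (1933) 1–82.

[10] A. Mallick, C. Tintarev, An improved Leray–Trudinger inequality, arXiv:1601.03194.

[11] G. Mancini, K. Sandeep, Moser–Trudinger inequality on conformal discs, Commun. Contemp. Math. 12 (2010) 1055–1068.

[12] J. Moser, A sharp form of an inequality by N. Trudinger, Indiana Univ. Math. J. 20 (1971) 1077–1092.

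[13] V. H. Nguyen, The sharp Hardy–Moser–Trudinger inequality in dimension $n$, arXiv:1909.12587.

[14] G. Psaradakis, D. Spector, A Leray–Trudinger inequality, J. Funct. Anal. 269 (2015) 215–228.

[15] C. Tintarev, Trudinger–Moser inequality with remainder terms, J. Funct. Anal. 266 (2014) 55–66.

[16] N. S. Trudinger, On imbeddings into Orlicz spaces and some applications, J. Math. Mech. 17 (1967) 473–483.
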